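\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Determinants of pseudo-laplacians and Robin masses for arbitrary bundles over Riemann surfaces with conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dolbeault Laplacian in a hermitian holomorphic vector bundle over a compact Riemann surface with finitely many punctures. At the punctures, the surface may have curved conical singularities of any angles and the bundle metric may have power singularities. For every self-adjoint extension, we prove a formula with an explicit constant which compares its $\zeta$-regularized determinant with that of the Friedrichs extension. Zero modes are allowed and no regularity of zeta functions is assumed. The relative zeta function turns out to be regular at the origin exactly when no section in the domain has a logarithmic leading term. We also find the Green function and the Robin mass of an arbitrary line bundle. Finally, we show that the monotonicity of the regularized $\zeta(1)$ under the Ricci flow, known for the sphere, fails in every conformal class of positive genus.
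\end{abstract}

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g$ and distinct points $P_1,\dots,P_N$ on it, and put $\dot X=X\setminus\{P_1,\dots,P_N\}$. Let $\rho^{-2}|dz|^2$ be a smooth conformal metric on $\dot X$ and let $(L,h)$ be a hermitian holomorphic vector bundle of rank $r$ over $\dot X$. We suppose that, in some holomorphic coordinate $z$ centered at $P_j$ and some holomorphic frame over the punctured disc,
\begin{equation}
\label{cone}
\rho^{-2}=\kappa_j^2|z|^{2\kappa_j-2}\big(1+O(|z|^\delta)\big),\qquad h=|z|^{\mathsf w_j}\big(I+O(|z|^\delta)\big)|z|^{\mathsf w_j},
\end{equation}
where $\kappa_j,\delta>0$ and $\mathsf w_j$ is a real diagonal matrix. No bounds on the derivatives of the remainders are required. Condition (\ref{cone}) covers metrics that are smooth on $X$ (then $\kappa_j=1$, $\mathsf w_j=0$), conical metrics of constant curvature with any angles $2\pi\kappa_j$, and spinor bundles with $h=\rho$ over such surfaces.

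Denote by $\dD$ the closure in $L_2(X;L)$ of the Dolbeault Laplacian
$$u\mapsto-4\rho^2h^{-1}\partial(h\db u),\qquad u\in C_c^\infty(\dot X;L),$$
and by $\Delta$ its Friedrichs extension. Extending the terminology of Colin de Verdi\`ere \cite{CdV}, we call the other self-adjoint extensions $\tD$ of $\dD$ {\it pseudo-laplacians}.

Kokotov and Korikov \cite{KK} compared the determinants of $\tD$ and $\Delta$ for smooth metrics, one puncture, and a line bundle without holomorphic sections. The trivial line bundle had been treated by Aissiou, Hillairet, and Kokotov \cite{AHK}. The purpose of this paper is to prove the comparison formula for every extension under the sole assumption (\ref{cone}).

To state it, we need the leading terms of singular sections. Put $z=e^{-t/\kappa_j+i\vartheta}$ near $P_j$ and introduce
$$\mathfrak h=\bigoplus_jL_2(S^1,\kappa_jd\vartheta;\mathbb C^r),\qquad B=\bigoplus_j\kappa_j^{-1}(-i\partial_\vartheta+\mathsf w_j).$$
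For a section $u$ and large $t$, let $u(t)\in\mathfrak h$ be the collection of the restrictions of $|z|^{\mathsf w_j}u$ to the circles $|z|=e^{-t/\kappa_j}$. In Section \ref{sec ext}, we show that each $u\in\Dom\dD^*\setminus\Dom\Delta$ satisfies
\begin{equation}
\label{leading}
u(t)=e^{\nu t}\big(\varphi+o(1)\big)\quad(0<\nu<1)\qquad\text{or}\qquad u(t)=t\big(\varphi+o(1)\big)\quad(\nu=0)
\end{equation}
as $t\to+\infty$, where $\varphi\neq0$ and $|B|\varphi=\nu\varphi$. We call $\nu$ the {\it order} and $\varphi$ the {\it leading coefficient} of $u$. Every extension $\tD$ has a {\it normal basis}, by which we mean a basis $u_1,\dots,u_k$ of $\Dom\tD$ modulo $\Dom\tD\cap\Dom\Delta$ with orthonormal leading coefficients. Let $\nu_1,\dots,\nu_k$ be the orders of its elements and let $k_0$ be the number of zeros among them. For $\lambda$ outside the spectrum of $\Delta$, set
\begin{equation}
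\label{F}
v_i(\lambda)=u_i-(\Delta-\lambda)^{-1}(\tD-\lambda)u_i,\qquad F_{ij}(\lambda)=\big((\tD-\lambda)u_j,v_i(\overline\lambda)\big).
\end{equation}
Thus $v_i(\lambda)$ is the solution to $(\dD^*-\lambda)v=0$ with the same singularity as $u_i$. The matrix $F$ plays the part of the difference ${\rm ctg}\,\alpha-T(\lambda)$ between the extension parameter and the scattering coefficient in \cite{KK}.

Let $\lambda_n$ and $\tilde\lambda_n$ be the eigenvalues of $\Delta$ and $\tD$ in increasing order. We will see that the series
$$Z(s,\lambda)=\sum_n\big[(\tilde\lambda_n-\lambda)^{-s}-(\lambda_n-\lambda)^{-s}\big]$$
(with principal branches) converges for $\Re s>0$. It equals $\zeta(s|\tD-\lambda)-\zeta(s|\Delta-\lambda)$ wherever the two zeta series converge. Removing the logarithmic singularity as Kirsten, Loya, and Park \cite{KLP} do, we define
\begin{equation}
\label{def det}
\frac{{\det}^{(r)}(\tD-\lambda)}{\det(\Delta-\lambda)}=\exp\Big(-\partial_s\big[Z(s,\lambda)+k_0s\log s\big]\Big|_{s=+0}\Big).
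\end{equation}
If $\zeta(s|\Delta-\lambda)$ is regular at $s=0$, as it is for smooth metrics, then (\ref{def det}) is a quotient of two determinants. In general it is a relative determinant; we make no claim about the continuation of $\zeta(s|\Delta-\lambda)$ itself.

\begin{theorem}
\label{main}
Suppose that {\rm(\ref{cone})} holds. Let $\tD$ be any self-adjoint extension of $\dD$ and let $\lambda$ lie outside the spectra of $\Delta$ and $\tD$.

{\rm(i)} The function $Z(s,\lambda)+k_0s\log s$ tends to $\nu_1+\dots+\nu_k$ as $s\to+0$, the right derivative in {\rm(\ref{def det})} exists, and
\begin{equation}
\label{comparison}
\frac{{\det}^{(r)}(\tD-\lambda)}{\det(\Delta-\lambda)}=\det F(\lambda)\prod_{i=1}^k\mathfrak c(\nu_i),\qquad
\mathfrak c(\nu)=\begin{cases}2e^\gamma,&\nu=0,\\[2pt] 2^{2\nu-1}\Gamma(\nu)/\Gamma(1-\nu),&\nu>0,\end{cases}
\end{equation}
where $\gamma$ denotes Euler's constant.

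{\rm(ii)} The function $Z(\cdot,\lambda)$ extends holomorphically to a neighborhood of $s=0$ if and only if $k_0=0$.

{\rm(iii)} Let $n_0=\dim\Ker\Delta$ and $\tilde n_0=\dim\Ker\tD$. If the zero eigenvalues are omitted from $Z(s,0)$, then {\rm(\ref{def det})} is also defined for $\lambda=0$, and
\begin{equation}
\label{comparison zero}
\frac{{\det}^{(r)}\tD}{\det\Delta}=\lim_{\lambda\to0}(-\lambda)^{n_0-\tilde n_0}\det F(\lambda)\prod_{i=1}^k\mathfrak c(\nu_i).
\end{equation}
\end{theorem}

The proof occupies Section \ref{sec comp}, where the limit in (\ref{comparison zero}) is also expressed through the Green operator and the zero modes (Lemma \ref{zero lemma}).

Comparison formulas for operators that are exactly conical near the tip go back to Loya, McDonald, and Park \cite{LMP} and to \cite{KLP}. Hillairet and Kokotov \cite{HK} obtained such a formula for the so-called regular extensions of the scalar Laplacian on flat conical surfaces. Three particular extensions in spinor bundles over translation surfaces are compared in \cite{KK2}. For cone operators with smooth variable coefficients, Gil, Krainer, and Mendoza \cite{GKM} described the structure of the resolvent trace expansion for general domains. Recently, Liou \cite{Liou} derived a comparison formula for scalar Laplacians of curved metrics that are radial near the conical points and have angles in $2\pi\mathbb N$, under the hypothesis that the zeta functions involved are regular at zero. Theorem \ref{main} needs none of these restrictions. Its part (ii) shows exactly when the difference of the zeta functions has such regularity.

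The route from the Krein formula to determinants is that of \cite{HK,AHK,KK}. The new step is Lemma \ref{asymp lemma}. There we write the increment of $F$ as the minimum in a variational problem (the quadratic $K$-functional of interpolation theory). This yields the behavior of $\det F$ at $-\infty$ without a parametrix, and it rules out cancellations in the determinant.

For smooth metrics, the result takes the following form. Each $u\in\Dom\dD^*$ satisfies
\begin{equation}
\label{smooth asymp}
u=-\frac{c_j}{2\pi}\log d(\cdot,P_j)+b_j+o(1)\qquad\text{near }P_j,
\end{equation}
where $d$ is the distance and $c,b\in\mathfrak L=\bigoplus_jL_{P_j}$. The self-adjoint extensions $\Delta_{V,\Theta}$ correspond to pairs consisting of a subspace $V\subset\mathfrak L$ and a hermitian operator $\Theta$ on $V$. They are given by the conditions $c\in V$ and $\Pi_Vb=\Theta c$, where $\Pi_V$ is the orthogonal projection on $V$. Define the {\it Robin matrix} $M(\lambda)$ by requiring that $b=M(\lambda)c$ on $\Ker(\dD^*-\lambda)$. Its off-diagonal blocks are the values of the Green function of $\Delta-\lambda$ at $(P_i,P_j)$, and its diagonal blocks are the Robin masses.

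\begin{cor}
\label{smooth}
If $\rho$ and $(L,h)$ are smooth on $X$, then, for any $N$, $r$, $V$, and $\Theta$,
\begin{equation}
\label{comparison smooth}
{\det}^{(r)}(\Delta_{V,\Theta}-\lambda)=(4\pi e^\gamma)^{\dim V}\det\big(\Theta-\Pi_VM(\lambda)|_V\big)\det(\Delta-\lambda).
\end{equation}
\end{cor}

The operator $\Delta_\alpha$ of \cite{KK} corresponds to $N=r=1$, $h^0(L)=0$, $V=\mathfrak L$, and $\Theta={\rm ctg}\,\alpha+M(0)$. For it, (\ref{comparison smooth}) gives the ratio $4\pi e^\gamma{\rm ctg}\,\alpha$. The formula in \cite{KK} carries an additional minus sign, which comes from the choice of a branch of the logarithm. We take $\log s$ real for $s>0$, so that positive operators have positive determinants.

Next, we compute the quantities that enter these formulas at $\lambda=0$ when $r=1$. Multiplying the frames by powers of $z$, we achieve $0\le\mathsf w_j<1$; this extends $L$ to $X$. Let $G$ be the operator inverse to $\Delta$ on $(\Ker\Delta)^\perp$ and vanishing on $\Ker\Delta$. The Green function and the Robin mass $m$ are defined by
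$$Gf(x)=\int_XG(x,y)f(y)h(y)dS(y),\qquad h(y)G(x,y)=-\frac1{2\pi}\log d(x,y)+m(y)+o(1),$$
where $dS=\rho^{-2}\hat dz$ and $\hat dz=d\overline z\wedge dz/2i$.

Let $K$ be the canonical bundle. Choose $h^0(L)$ points $p_i$ and $h^0(KL^{-1})$ points $q_j$ in $\dot X$, all distinct, so that no non-zero holomorphic section of $L$ vanishes at all $p_i$, and no non-zero holomorphic section of $KL^{-1}$ vanishes at all $q_j$. Generic points have this property. By the Riemann--Roch theorem, $L'=L(\sum q_j-\sum p_i)$ has degree $g-1$. Hence $L'$ is the product of the basic spinor bundle and a unitary flat bundle $\xi$. In terms of the theta-function, the Abel map $\mathcal A$, and the prime form $E$, put
\begin{equation}
\label{Szego}
\mathcal C(x,z)=\frac{\theta[\xi](\mathcal A(z-x))}{\theta[\xi](0)E(x,z)}\prod_i\frac{E(x,p_i)}{E(z,p_i)}\prod_j\frac{E(z,q_j)}{E(x,q_j)},\qquad \mathcal S=(1-\Pi_x)(1-\Pi'_z)\,\mathcal C
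\end{equation}
(with $\theta\equiv1$ if $g=0$). Here $\Pi$ and $\Pi'$ are the orthogonal projections on $H^0(X,L)$ and $H^0(X,KL^{-1})$ for the squared norms $\int|u|^2h\,dS$ and $\int|\omega|^2h^{-1}\hat dz$. They act on $\mathcal C$ as finite-rank integral operators in $x$ and $z$, respectively.

\begin{theorem}
\label{Robin thm}
For any line bundle obeying {\rm(\ref{cone})}, with $N\ge0$, and for distinct $x,y\in\dot X$,
\begin{align}
\label{Green}
G(x,y)&=\frac1{4\pi^2}\int_X\mathcal S(x,z)\overline{\mathcal S(y,z)}\,h^{-1}(z)\,\hat dz,\\
\label{Robin}
m(y)&=\lim_{\epsilon\to0}\bigg[\frac1{4\pi^2}\int_{X\setminus\{|z-y|<\epsilon\}}|\mathcal S(y,z)|^2\frac{h(y)}{h(z)}\,\hat dz+\frac1{2\pi}\log\frac{\epsilon}{\rho(y)}\bigg].
\end{align}
\end{theorem}

This is proved in Section \ref{sec Robin}. For smooth metrics, the representation of $G$ through the Szeg\"o kernel is given by Fay \cite{Fay}. It is used in \cite{KK} to find $m$ when $\deg L=g-1$ and $h^0(L)=0$; the scalar Robin mass is found there by another method. Formula (\ref{Szego}) removes the restrictions on the degree, on $h^0(L)$, and on the smoothness of the metrics.

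Finally, for smooth metrics the constant term $\zeta^{(r)}(1|\Delta)$ of the zeta function at $s=1$ satisfies
\begin{equation}
\label{Steiner}
\zeta^{(r)}(1|\Delta)=\int_Xm\,dS+\frac{\gamma-\log2}{2\pi}{\rm Area}(X)
\end{equation}
(see \cite{Steiner,KK}), so (\ref{Robin}) gives this invariant for all line bundles. It is shown in \cite{KK} that, for the scalar Laplacian on the sphere, (\ref{Steiner}) does not increase under the normalized Ricci flow. In Section \ref{sec Ricci}, we prove that no other conformal class has this property.

\section{Pseudo-laplacians}
\label{sec ext}

Let $a$ be the closure of the form $a[u]=4\int|\db u|_h^2\,\hat dz$ defined on $C_c^\infty(\dot X;L)$. We use the standard relations (see \cite{BS}, Chapter 10)
\begin{equation}
\label{decomp}
\Dom\Delta=\Dom a\cap\Dom\dD^*,\qquad\Dom\dD^*=\Dom\Delta\dotplus\Ker(\dD^*-\lambda),
\end{equation}
where $\lambda$ is any point of the resolvent set of $\Delta$.

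Put $D=\partial_t+B$. Since $2\overline z|z|^{\mathsf w_j}\db u=-\kappa_jD(|z|^{\mathsf w_j}u)$, sections supported near the punctures satisfy
\begin{equation}
\label{forms}
a[u]=\int\big((I+\beta)Du,Du\big)_{\mathfrak h}\,dt,\qquad\|u\|^2=\int\big((I+\beta')u,u\big)_{\mathfrak h}\,e^{-2t}dt.
\end{equation}
Here $\beta(t)$ and $\beta'(t)$ are hermitian multiplication operators. After decreasing $\delta$, we may assume that their norms are $O(e^{-\delta t})$ and that $\delta\le2$. We fix a large $T_0$ such that these norms are at most $1/2$ for $t\ge T_0-1$. Dropping $\beta$ and $\beta'$, we obtain the model forms on the whole axis,
\begin{equation}
\label{model}
a_0[u]=\int\|Du\|_{\mathfrak h}^2\,dt=\int\big(\|\partial_tu\|_{\mathfrak h}^2+\|Bu\|^2_{\mathfrak h}\big)dt,\qquad\|u\|_0^2=\int\|u\|_{\mathfrak h}^2\,e^{-2t}dt,
\end{equation}
where $a_0$ is again obtained by closure from smooth functions with compact support.

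Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$, and let $\chi_T(t)=\chi(t-T)$. Denote by $H^1$ the space of $u$ with $u,\partial_tu,Bu\in L_2(\mathbb R;\mathfrak h)$, by $H^{-1}$ its dual, and put $H_\tau^{\pm1}=e^{\tau t}H^{\pm1}$. The symbol $O_\tau$ stands for any $u$ with $\chi_{T_0}u\in H^1_\tau$. Such $u$ obey $\|u(t)\|_{\mathfrak h}=O(e^{\tau t})$.

\begin{lemma}
\label{form lemma}
If $u\in\Dom a$, then $\|u(t)\|_{\mathfrak h}=O(\sqrt t)$. The spectrum of $\Delta$ is discrete. A smooth section over $\dot X$ of the form $u=\varphi+O_\tau$, where $B\varphi=0$ and $\tau<0$, belongs to $\Dom a$.
\end{lemma}
\begin{proof}
Applying (\ref{forms}), (\ref{model}), and the Cauchy--Schwarz inequality to $\chi_{T_0}u$, we get
$$\|u(t)\|_{\mathfrak h}^2\le Ct\big(a[u]+\|u\|^2\big)\qquad(t\ge T_0+1).$$
So the part of $\|u\|^2$ coming from $t>T$ tends to zero as $T\to\infty$, uniformly on bounded subsets of $\Dom a$. By the ellipticity of $\db$ and the Rellich theorem, the embedding $\Dom a\subset L_2(X;L)$ is then compact. For the last statement, note that the compactly supported sections $(1-\chi(t/n-1))u$ converge to $u$ in the form norm as $n\to\infty$, because $D\varphi=0$ and $\int|\partial_t\chi(t/n-1)|^2dt=O(1/n)$.
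\end{proof}

The next lemma is proved by Kondrat'ev's method \cite{Kon}, which we apply in divergence form.

\begin{lemma}
\label{leading lemma}
Each non-zero $v\in\Ker(\dD^*+1)$ has one of the forms
\begin{equation}
\label{expansion}
v=e^{\nu t}\varphi+O_\tau\quad(0<\tau<\nu<1),\qquad v=t\varphi+\varphi'+O_\tau\quad(\tau<\nu=0),
\end{equation}
where $\varphi\ne0$, $|B|\varphi=\nu\varphi$, and $B\varphi'=0$. Each $u\in\Dom\dD^*\setminus\Dom\Delta$ satisfies {\rm(\ref{leading})}, and every eigenvector of $|B|$ with eigenvalue in $[0,1)$ occurs as a leading coefficient.
\end{lemma}
\begin{proof}
The section $v$ is smooth on $\dot X$, and for $t>T_0-1$ it solves
\begin{equation}
\label{cyl eq}
\Lambda v=Wv,\qquad\Lambda=D^*D=-\partial_t^2+B^2,\qquad W=-D^*\beta D-e^{-2t}(I+\beta').
\end{equation}
Test this equation with $\eta^2v$, where $\eta(t)$ runs over the translates of a fixed real bump function. This gives $a_0[\eta v]\le C\int_{{\rm supp}\,\eta}\|v\|_{\mathfrak h}^2dt$. Since $v\in L_2(X;L)$, it follows that $v=O_1$. Note also that $\chi_{T_0}W$ maps $H^1_\tau$ continuously to $H^{-1}_{\tau-\delta}$.

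Call $\tau\in\mathbb R$ exceptional if $|\tau|$ is an eigenvalue of $|B|$. The exceptional numbers form a discrete set. For any other $\tau$, we have $|\nu^2-(\tau+ix)^2|\asymp1+x^2+\nu^2$ uniformly in $x\in\mathbb R$ and in the eigenvalues $\nu$ of $|B|$. By the Fourier transform in $t$, the map $\Lambda:H^1_\tau\to H_\tau^{-1}$ is then an isomorphism.

Let $\tau'<\tau$ be non-exceptional and $f\in H^{-1}_\tau\cap H^{-1}_{\tau'}$. The solutions to $\Lambda u=f$ in $H^1_\tau$ and in $H^1_{\tau'}$ differ by a solution of the homogeneous equation. Expanding it in eigenvectors of $B$, we see that it is a finite sum of terms $e^{\sigma t}\varphi$ with $\tau'<\sigma<\tau$ and $|B|\varphi=|\sigma|\varphi$. If $\tau'<0<\tau$, a term $t\varphi$ with $B\varphi=0$ may also occur.

If $v=O_\tau$, this applies to $f=\Lambda(\chi_{T_0}v)$ whenever $\tau'\ge\tau-\delta$. Start from some $\tau>1$ and lower it to a small negative value in finitely many steps of length at most $\delta$. Choose the steps so that each crosses at most one exceptional number and none crosses a negative one. Stop at the first step at which a non-zero term $e^{\nu t}\varphi$ with $\nu>0$, or a non-zero term $t\varphi$, appears. Then (\ref{expansion}) holds, and $\nu<1$ because $v\in L_2(X;L)$. If no such term appears, then $v\in\Dom a$ by Lemma \ref{form lemma}, and $v=0$ by (\ref{decomp}). Formula (\ref{leading}) follows from (\ref{expansion}), (\ref{decomp}), and Lemma \ref{form lemma}.

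Conversely, let $|B|\varphi=\nu\varphi$ with $\nu<1$. Put $\psi=e^{\nu t}\varphi$ if $\nu>0$ and $\psi=t\varphi$ if $\nu=0$. Take a non-exceptional $\tau\in(\nu-\delta,\nu)$. The norm of $\chi_TW:H^1_\tau\to H^{-1}_\tau$ is $O(e^{-\delta T})$. So, for large $T$, the equation $(\Lambda-\chi_TW)w=\chi_TW\psi$ has a solution $w\in H^1_\tau$. Then $\psi+w$ solves (\ref{cyl eq}) for $t>T+1$, and $\chi_{T+2}(\psi+w)$ is an element of $\Dom\dD^*$ with leading coefficient $\varphi$.
\end{proof}

Thus the orders define a filtration of $\Dom\dD^*/\Dom\Delta$, and the leading coefficient identifies its successive quotients with the eigenspaces of $|B|$. Restricting the filtration to the image of $\Dom\tD$ and choosing orthonormal bases in the quotients, we obtain a normal basis. Recall also that, for finite deficiency indices, semi-boundedness and discreteness of the spectrum pass from $\Delta$ to all self-adjoint extensions (\cite{BS}, Chapters 9 and 10). We arrive at the following statement.

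\begin{cor}
\label{indices}
Both deficiency indices of $\dD$ equal the number of eigenvalues of $|B|$ in $[0,1)$, counted with multiplicities. Each self-adjoint extension is bounded from below, has discrete spectrum, and admits a normal basis. The collection $\nu_1,\dots,\nu_k$ does not depend on this basis.
\end{cor}

\section{Comparison formulas for determinants}
\label{sec comp}

Throughout this section, $\tD\ne\Delta$, so that $k\ge1$.

\paragraph{Comparison of the resolvents.} We first derive the Krein formula in the notation (\ref{F}). Put $R=(\Delta-\lambda)^{-1}$. Then
\begin{equation}
\label{F2}
F_{ij}(\lambda)=\big((\tD-\lambda)u_j,u_i\big)-\big(R(\tD-\lambda)u_j,(\tD-\overline\lambda)u_i\big).
\end{equation}
Hence $F$ is meromorphic in $\mathbb C$ and hermitian for real $\lambda$. Differentiating (\ref{F2}) and using $\partial_\lambda R=R^2$, we find
\begin{equation}
\label{F'}
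\partial_\lambda F_{ij}(\lambda)=-\big(v_j(\lambda),v_i(\overline\lambda)\big).
\end{equation}
For $u_0\in\Dom\tD\cap\Dom\Delta$, the symmetry of $\tD$ gives
\begin{equation}
\label{orth}
\big((\Delta-\lambda)u_0,v_i(\overline\lambda)\big)=\big((\tD-\lambda)u_0,u_i\big)-\big(u_0,(\tD-\overline\lambda)u_i\big)=0.
\end{equation}
In particular, $F$ is the matrix of a sesquilinear form on $\Dom\tD/(\Dom\tD\cap\Dom\Delta)$.

Let $\lambda$ lie outside both spectra and let $f\in L_2(X;L)$. Write $u=(\tD-\lambda)^{-1}f$ as $\sum x_ju_j+u_0$, with $u_0$ as above. By (\ref{F}) and (\ref{orth}),
$$u-Rf=\sum_jx_jv_j(\lambda),\qquad\big(f,v_i(\overline\lambda)\big)=\sum_jF_{ij}(\lambda)x_j.$$
Since $f$ is arbitrary and the $v_i(\overline\lambda)$ are linearly independent, $F(\lambda)$ is invertible, and
\begin{equation}
\label{Krein}
(\tD-\lambda)^{-1}-(\Delta-\lambda)^{-1}=\sum_{i,j}\big(F(\lambda)^{-1}\big)_{ji}\big(\cdot,v_i(\overline\lambda)\big)v_j(\lambda).
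\end{equation}
Together with (\ref{F'}), this yields
\begin{equation}
\label{trace}
{\rm Tr}\big[(\tD-\lambda)^{-1}-(\Delta-\lambda)^{-1}\big]=-\partial_\lambda\log\det F(\lambda).
\end{equation}

\paragraph{Asymptotics of $F(\lambda)$ as $\lambda\to-\infty$.} Put
$$\omega_i(\mu)=\mu^{\nu_i}/\mathfrak c(\nu_i)\quad(\nu_i>0),\qquad\omega_i(\mu)=\tfrac12\log\mu\quad(\nu_i=0),\qquad\omega_*=\min_i\omega_i.$$
In exponents, $c$ denotes various small positive constants.

\begin{lemma}
\label{asymp lemma}
As $\mu\to+\infty$, we have $(\omega_i\omega_j)^{-1/2}F_{ij}(-1-\mu)=\delta_{ij}+O(\omega_*^{-c})$.
\end{lemma}
\begin{proof}
{\it Step 1: a variational problem.} Let $A=\Delta+1$ and $v_i=v_i(-1)$. The section $A(A+\mu)^{-1}v_i$ lies in $\Ker(\dD^*+1+\mu)$ and differs from $v_i$ by an element of $\Dom\Delta$. So it equals $v_i(-1-\mu)$. Integrating (\ref{F'}), we get
\begin{equation}
\label{increment}
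F_{ij}(-1-\mu)=F_{ij}(-1)+\big(\mu A(A+\mu)^{-1}v_j,v_i\big).
\end{equation}
Let $A_0$ be the operator of the form $a_0$ in the space with the norm $\|\cdot\|_0$. Define the Hilbert norms $Q$ and $Q_0$ on the respective $L_2$-spaces by
\begin{align*}
Q(v)^2&=\big(\mu A(A+\mu)^{-1}v,v\big)=\min_{u\in\Dom a}\big(a[u]+\|u\|^2+\mu\|v-u\|^2\big),\\
Q_0(v)^2&=\big(\mu A_0(A_0+\mu)^{-1}v,v\big)_0=\min_{u\in\Dom a_0}\big(a_0[u]+\mu\|v-u\|_0^2\big).
\end{align*}
The minima are attained at $u=\mu(A+\mu)^{-1}v$ and $u=\mu(A_0+\mu)^{-1}v$. In both cases the $L_2$-norm of $u$ does not exceed that of $v$. Taking $u=v$ shows that $Q$ and $Q_0$ are bounded by the form norms, uniformly in $\mu$.

{\it Step 2: comparison with the model.} Let $T\ge T_0$ and $\epsilon=e^{-\delta T}$. Suppose that $v$ is supported in $\{t\ge T+1\}$, and let $u$ be the minimizer for $Q(v)$. By (\ref{forms}),
\begin{gather*}
a_0[\chi_Tu]\le(1+C\epsilon)a[\chi_Tu]\le(1+C'\epsilon)a[u]+C'\epsilon^{-1}e^{2T}\|u\|^2,\\
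\|v-\chi_Tu\|_0^2=\|\chi_T(v-u)\|_0^2\le(1+C\epsilon)\|v-u\|^2.
\end{gather*}
Use $\chi_Tu$ as a trial function for $Q_0(v)$. Since $\delta\le2$, we obtain
\begin{equation}
\label{transplant}
Q_0(v)\le(1+Ce^{-\delta T})Q(v)+Ce^{2T}\|v\|,
\end{equation}
with $C$ independent of $T$, $\mu$, and $v$. The same argument proves (\ref{transplant}) with $Q$ and $Q_0$ interchanged.

{\it Step 3: computation in the model.} Let $\varphi_i$ be the leading coefficient of $u_i$, and hence of $v_i$. Using the Macdonald function $K_\nu$, put
$$\psi_i(t)=c_iK_{\nu_i}(e^{-t})\varphi_i,\qquad c_i=2^{1-\nu_i}/\Gamma(\nu_i)\quad(\nu_i>0),\qquad c_i=1\quad(\nu_i=0).$$
In the variable $\varrho=e^{-t}$, the operator $A_0$ acts on functions with values in $\Ker(|B|-\nu)$ as the Friedrichs extension of $-\partial_\varrho^2-\varrho^{-1}\partial_\varrho+\nu^2\varrho^{-2}$ in $L_2(\varrho\,d\varrho)$. The unitary Hankel transform of order $\nu$ turns this operator into multiplication by $p^2$, and it takes $K_\nu$ to $p^\nu/(1+p^2)$ (\cite{GR}, 6.521.2). Since the $\varphi_i$ are orthonormal, the $\psi_i$ are $Q_0$-orthogonal. With $x=p^2$, we find
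\begin{equation}
\label{Hankel}
Q_0(\psi_i)^2=\frac{c_i^2}2\int_0^\infty\frac{\mu\,x^{\nu_i+1}\,dx}{(x+\mu)(1+x)^2}=\omega_i(\mu)+O(1).
\end{equation}
Indeed, for $\nu_i>0$, replacing $(1+x)^2$ by $x^2$ changes the integral by $O(1)$ and turns it into $\mu^{\nu_i}\Gamma(\nu_i)\Gamma(1-\nu_i)$. For $\nu_i=0$, the integral is $\log\mu+O(1)$.

The function $\psi_i$ decays rapidly as $t\to-\infty$. As $t\to+\infty$, it has an expansion (\ref{expansion}) with the same leading term as $v_i$. Put $w_i=\chi_{T_0}v_i-\psi_i$. If $\nu_i=0$, then $w_i\in\Dom a_0$ by the argument of Lemma \ref{form lemma}, so $Q_0(w_i)=O(1)$. If $\nu_i>0$, then $w_i=O_\tau$ with $0<\tau<\nu_i$. The trial function $(1-\chi_{T'})w_i$, where $e^{2T'}=\mu$, then gives
$$Q_0(w_i)^2\le Ce^{2\tau T'}+C\mu e^{2(\tau-1)T'}=2C\mu^\tau.$$
In both cases, $\omega_i^{-1/2}Q_0(w_i)=O(\omega_*^{-c})$.

{\it Step 4: conclusion.} Let $v=\sum x_i\omega_i^{-1/2}v_i$, where $\sum|x_i|^2=1$. All estimates below are uniform in $(x_i)$. By Step 3,
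$$Q_0(\chi_{T_0}v)=1+O(\omega_*^{-c}).$$
We have $\|v\|=O(\omega_*^{-1/2})$. Since $v_i=O_1$, the compactly supported sections $(1-\chi_{T+1})v$ and $(\chi_{T_0}-\chi_{T+1})v$ have form norms $O(e^T\omega_*^{-1/2})$. Applying both versions of (\ref{transplant}) to $\chi_{T+1}v$ and taking $e^T=\omega_*^{1/8}$, we get
$$Q(v)=1+O\big(\omega_*^{-c}+e^{-\delta T}+e^{2T}\omega_*^{-1/2}\big)=1+O(\omega_*^{-c}).$$
The lemma follows by polarization and (\ref{increment}).
\end{proof}

\paragraph{Comparison of the zeta functions.} We now prove Theorem \ref{main}. By Corollary \ref{indices} and Lemma \ref{asymp lemma}, every sufficiently negative $\lambda$ lies below both spectra and satisfies $F(\lambda-\mu)>0$ for all $\mu\ge0$. Fix such a $\lambda$ and put $\mathscr D(\mu)=\det F(\lambda-\mu)$. Lemma \ref{asymp lemma} gives
\begin{equation}
\label{log D}
\log\mathscr D(\mu)=\nu_+\log\mu+k_0\log\log\mu+k_0\gamma-\log\mathfrak C+\varepsilon(\mu),
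\end{equation}
where $\nu_+=\sum\nu_i$, $\mathfrak C=\prod\mathfrak c(\nu_i)$, and $\varepsilon(\mu)\to0$ as $\mu\to+\infty$. If $k_0=0$, then $\varepsilon(\mu)=O(\mu^{-c})$.

At the points $\lambda-\mu$, operator (\ref{Krein}) is non-negative and has rank $k$. By the min-max principle, $\tilde\lambda_n\le\lambda_n\le\tilde\lambda_{n+k}$. So each real number belongs to at most $k$ of the intervals $(\tilde\lambda_n,\lambda_n)$. Writing the terms of $Z$ with large $n$ as integrals over these intervals, we see that $Z$ converges and is holomorphic for $\Re s>0$, for any value of the spectral parameter outside both spectra.

We also have
\begin{equation}
\label{sum trace}
\sum_n\big[(\tilde\lambda_n-\lambda+\mu)^{-1}-(\lambda_n-\lambda+\mu)^{-1}\big]=\partial_\mu\log\mathscr D(\mu).
\end{equation}
To see this, let $J$ be the difference of the resolvents at $\lambda-\mu$ and let $e_n$ be the orthonormal eigenbasis of $\Delta$. By Ky Fan's maximum principle, the $l$-th partial sum in (\ref{sum trace}) lies between $\sum_{n\le l}(Je_n,e_n)$ and ${\rm Tr}\,J$. Now let $l\to\infty$ and use (\ref{trace}).

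Let $0<s<1$. Recall that $x^{-s}=\pi^{-1}\sin(\pi s)\int_0^\infty\mu^{-s}(x+\mu)^{-1}d\mu$ for $x>0$. The terms in (\ref{sum trace}) are non-negative, so we may integrate term by term. Integrating then by parts, we obtain
\begin{equation}
\label{Z integral}
Z(s,\lambda)=\frac{\sin\pi s}\pi\int_0^\infty\mu^{-s}\partial_\mu\log\mathscr D(\mu)\,d\mu=\frac{s\sin\pi s}\pi\int_0^\infty\mu^{-s-1}\log\frac{\mathscr D(\mu)}{\mathscr D(0)}\,d\mu.
\end{equation}
The part of the last integral over $(0,1)$ is holomorphic for $\Re s<1$. On $(1,\infty)$, we use (\ref{log D}) and the identities
$$\int_1^\infty\frac{d\mu}{\mu^{s+1}}=\frac1s,\qquad\int_1^\infty\frac{\log\mu}{\mu^{s+1}}\,d\mu=\frac1{s^2},\qquad\int_1^\infty\frac{\log\log\mu}{\mu^{s+1}}\,d\mu=-\frac{\gamma+\log s}s.$$
The function $\varepsilon$ is locally integrable on $[1,\infty)$ and tends to zero, so its contribution to the integral is $o(1/s)$. Since $\pi^{-1}s\sin\pi s=s^2+O(s^4)$, we arrive at
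\begin{equation}
\label{Z expansion}
Z(s,\lambda)=\nu_+-k_0s\log s-s\log\big(\mathfrak C\det F(\lambda)\big)+o(s)\qquad(s\to+0).
\end{equation}
If $k_0>0$, then (\ref{Z expansion}) excludes regularity at $s=0$. If $k_0=0$, the contribution of $\varepsilon$ is holomorphic for $\Re s>-c$, and (\ref{Z integral}) continues $Z$ to a neighborhood of $s=0$. This proves (i) and (ii) for all sufficiently negative $\lambda$.

Let $\lambda_*$ be one such value and let $\lambda$ be any point outside both spectra. As $x\to+\infty$, the derivative of $(x-\lambda)^{-s}-(x-\lambda_*)^{-s}$ in $x$ is $O(x^{-\Re s-2})$, locally uniformly in $s$ and $\lambda$. By the interlacing of the eigenvalues, the series $Z(s,\lambda)-Z(s,\lambda_*)$ converges locally uniformly for $\Re s>-1$. It vanishes at $s=0$, and
\begin{equation}
\label{product}
\exp\Big(-\partial_s\big[Z(s,\lambda)-Z(s,\lambda_*)\big]\Big|_{s=0}\Big)=\prod_n\frac{(\tilde\lambda_n-\lambda)(\lambda_n-\lambda_*)}{(\lambda_n-\lambda)(\tilde\lambda_n-\lambda_*)}.
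\end{equation}
For the same reason, the product is meromorphic in $\lambda\in\mathbb C$. Thus (ii) holds for all $\lambda$, and (\ref{def det}) exists and is meromorphic in $\lambda$. The two sides of (\ref{comparison}) coincide on a half-line, so they coincide everywhere. This proves (i).

For $\lambda=0$, with the zero eigenvalues omitted from $Z(s,0)$, the same computation gives (\ref{product}) with the vanishing factors $\tilde\lambda_n-\lambda$ and $\lambda_n-\lambda$ deleted. This is (iii), and Theorem \ref{main} is proved.

\paragraph{Zero modes.} Let $\Pi$ be the orthogonal projection on $\Ker\Delta$, let $G$ be the Green operator (here $r$ is arbitrary), and put $\mathcal K=\Ker\Delta\cap\Ker\tD$. The map $u\mapsto\Pi\tD u$ is well defined on $\Dom\tD/(\Dom\tD\cap\Dom\Delta)$. Its range is $\Ker\Delta\ominus\mathcal K$, since a section is orthogonal to the range of $\tD$ exactly when it lies in $\Ker\tD$.

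Hence the quotient space has a basis $\{u_i\}_{i\in I_1\cup I_2\cup I_3}$ with the following properties, where $f_i=\tD u_i$:
\begin{itemize}
\item $\{\Pi f_i\}_{i\in I_1}$ is a basis of $\Ker\Delta\ominus\mathcal K$;
\item $\Pi f_i=0$ for $i\in I_2$;
\item $\{u_i\}_{i\in I_3}$ is a basis of $\Ker\tD\ominus\mathcal K$.
\end{itemize}
We rescale one of the $u_i$ so that the transition matrix to a normal basis has determinant of modulus one. Then $\det F$ may be computed in the new basis. We write ${\rm Gr}$ for the Gram determinant; empty determinants equal one.

\begin{lemma}
\label{zero lemma}
For every self-adjoint extension,
$$\lim_{\lambda\to0}(-\lambda)^{n_0-\tilde n_0}\det F(\lambda)=(-1)^{|I_1|}\,{\rm Gr}\{\Pi f_i\}_{I_1}\,\det\big[(f_j,u_i)-(Gf_j,f_i)\big]_{i,j\in I_2}\,{\rm Gr}\{u_i\}_{I_3}.$$
\end{lemma}
\begin{proof}
Insert $R=-\lambda^{-1}\Pi+G+O(\lambda)$ into (\ref{F2}). On $I_1\times I_1$, we get $F_{ij}=\lambda^{-1}(\Pi f_j,\Pi f_i)+O(1)$. On $I_1\times I_2$, we get $F_{ij}=O(1)$. On $I_2\times I_2$, the matrix $F$ tends to $F_2=[(f_j,u_i)-(Gf_j,f_i)]$. For $j\in I_3$ and any $i$, formula (\ref{F}) gives
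$$F_{ij}=-\lambda\big(u_j,v_i(\overline\lambda)\big)=-(\Pi u_j,\Pi f_i)-\lambda\big(u_j,(1-\Pi)u_i-Gf_i\big)+O(\lambda^2).$$
Multiply the rows and columns from $I_1$ by $\lambda^{1/2}$ and those from $I_3$ by $\lambda^{-1/2}$. As $\lambda\to+0$, the resulting hermitian matrix tends to
$$\begin{pmatrix}\Gamma_1&0&-Y\\0&F_2&0\\-Y^*&0&-\Gamma_3\end{pmatrix},\qquad Y_{ij}=(\Pi u_j,\Pi f_i),$$
where $\Gamma_1$ and $\Gamma_3$ are the Gram matrices of $\{\Pi f_i\}_{I_1}$ and $\{(1-\Pi)u_i\}_{I_3}$. The determinant of the limit is
$$(-1)^{|I_3|}\det\Gamma_1\,\det F_2\,\det(\Gamma_3+Y^*\Gamma_1^{-1}Y).$$
For $j\in I_3$, the section $\Pi u_j$ is orthogonal to $\mathcal K$, so it lies in the span of $\{\Pi f_i\}_{I_1}$. Therefore $Y^*\Gamma_1^{-1}Y$ is the Gram matrix of $\{\Pi u_j\}_{I_3}$, and the last factor is ${\rm Gr}\{u_j\}_{I_3}$. It remains to note that $n_0-\tilde n_0=|I_1|-|I_3|$.
\end{proof}

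\paragraph{The case of smooth metrics.} Here we prove Corollary \ref{smooth}. Now $\Delta$ is the usual Laplacian with domain $H^2(X;L)$, and the deficiency indices equal $rN$ by Corollary \ref{indices}. So $\Ker(\dD^*-\lambda)$ consists of the sections
$$\mathcal R_\lambda c=(\Delta-\lambda)^{-1}\sum_jc_j\delta_{P_j},\qquad c\in\mathfrak L.$$
By the standard asymptotics of the resolvent kernel, they satisfy (\ref{smooth asymp}) with $b=M(\lambda)c$, and $M(\lambda)$ is hermitian for real $\lambda$. Any $u\in\Dom\dD^*$ equals $\mathcal R_\lambda c+w$ with $w\in H^2(X;L)$. Then $(w(P_j))_j=b-M(\lambda)c$, and hence
\begin{equation}
\label{pairing}
\big((\dD^*-\lambda)u,\mathcal R_{\overline\lambda}c'\big)=\big((\Delta-\lambda)w,\mathcal R_{\overline\lambda}c'\big)=\big(b-M(\lambda)c,c'\big)_{\mathfrak L}.
\end{equation}
Taking $\lambda$ real, we deduce that $(\dD^*u,u')-(u,\dD^*u')=(b,c')_{\mathfrak L}-(c,b')_{\mathfrak L}$. The Lagrangian subspaces of this form are exactly those given by the pairs $(V,\Theta)$.

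All orders are zero, and the leading coefficient of $u$ has squared norm $|c|^2/2\pi$. So a normal basis is obtained by letting $c/\sqrt{2\pi}$ run over an orthonormal basis of $V$. By (\ref{pairing}), $F(\lambda)$ is then the matrix of $2\pi(\Theta-\Pi_VM(\lambda)|_V)$, and (\ref{comparison}) turns into (\ref{comparison smooth}).

\section{Explicit formulas for the Robin mass}
\label{sec Robin}

\subsection{Derivation of formulas (\ref{Green}) and (\ref{Robin})}

Regard $\db$ as a closed operator with domain $\Dom a$ and with values in the space of $L$-valued $(0,1)$-forms $\eta$ with squared norm $\int|\eta|^2h\,\hat dz$. Then $\Delta=4\db^*\db$. The range of $\db$ is closed, since the spectrum of $\Delta$ is discrete. Let $\mathcal T$ be the bounded operator that inverts $\db$ on its range, takes values in $(\Ker\db)^\perp$, and vanishes on $\Ker\db^*$. Then $G=\mathcal T\mathcal T^*/4$.

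Since $0\le\mathsf w_j<1$, Lemma \ref{form lemma} and the Laurent expansions at the punctures show that $\Ker\db=H^0(X,L)$. Next, $\eta\in\Ker\db^*$ if and only if $\omega=h\overline\eta$ is holomorphic on $\dot X$ and $\int|\omega|^2h^{-1}\hat dz<\infty$. For the same range of weights, this means that $\omega\in H^0(X,KL^{-1})$.

A section of $L$ with at most simple poles at the points $q_j$ is holomorphic. Indeed, multiply it by a holomorphic section of $KL^{-1}$ that vanishes at all these points but one, and apply the residue theorem. By the choice of the $p_i$, it follows that $h^0(L')=0$.

For a bundle $L'$ of degree $g-1$ with $h^0(L')=0$, one has $\theta[\xi](0)\ne0$, and the first factor of $\mathcal C$ in (\ref{Szego}) is the Szeg\"o kernel (\cite{Fay}, pp.~25--29). It is a section of $L'$ in $x$ and of $KL'^{-1}$ in $z$, holomorphic except for the pole $(z-x)^{-1}$ on the diagonal. So $\mathcal C$ is a meromorphic section of $L$ in $x$ and of $KL^{-1}$ in $z$. It has the same pole on the diagonal, and its other poles are simple and lie at $x=q_j$ and $z=p_i$.

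Let $\eta$ be smooth with compact support in $\dot X$ and let $u=\mathcal T\eta$. Then
$$\db u=\eta-\sum_lh^{-1}\overline{\omega_l}\int_X\omega_l\eta\,\hat dz,$$
where $\{\omega_l\}$ is an orthonormal basis of $H^0(X,KL^{-1})$. In particular, $u$ is smooth on $\dot X$. Apply the Stokes theorem to the form $\mathcal C(x,z)u(z)dz$. By Lemma \ref{form lemma}, the circle $|z|=\epsilon$ around $P_j$ contributes $O(\epsilon^{1-\mathsf w_j}|\log\epsilon|^{1/2})=o(1)$. Therefore,
$$u(x)=-\frac1\pi\int_X\mathcal C(x,z)\db u(z)\,\hat dz-\sum_iu(p_i)\operatorname*{Res}_{z=p_i}\mathcal C(x,z).$$
As sections in $x$, the residues have at most simple poles at the $q_j$, so they are holomorphic. Applying $1-\Pi$, which fixes $u$, we obtain
\begin{equation}
\label{T kernel}
\mathcal T\eta(x)=-\frac1\pi\int_X\mathcal S(x,z)\eta(z)\,\hat dz.
\end{equation}
The order of integration may be changed here because simple poles are integrable, and because $|x|^{2\mathsf w_j+2\kappa_j-2}|x-z|^{-1}|z|^{-2\mathsf w_j}$ is integrable near $x=z=0$.

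By (\ref{T kernel}), $\mathcal S$ does not depend on the points $p_i,q_j$. The difference $\mathcal S-\mathcal C$ is smooth for $x,z\in\dot X$ away from these points, because the Cauchy transform of an integrable density is smooth wherever the density is. Moving the points $p_i,q_j$, we conclude that the only singularity of $\mathcal S$ on $\dot X\times\dot X$ is the pole $(z-x)^{-1}$.

As $z\to P_j$, formula (\ref{Szego}) gives $\mathcal S(x,z)=O(|z|^{2\mathsf w_j+2\kappa_j-1}+|\log|z||)$, locally uniformly in $x\in\dot X$. This bound is square integrable with the weight $h^{-1}$. Now (\ref{Green}) follows from (\ref{T kernel}), the equality $G=\mathcal T\mathcal T^*/4$, and the Fubini theorem.

For $x$ and $z$ close to $y$, we have
$$\mathcal S(x,z)\overline{\mathcal S(y,z)}\,\frac{h(y)}{h(z)}=\frac1{(z-x)\overline{(z-y)}}+O\big(|z-x|^{-1}+|z-y|^{-1}\big).$$
The remainder is uniformly integrable in $z$, so its integral is continuous at $x=y$. The mean of the main term over the circle $|z-y|=\varrho$ is zero for $\varrho<|x-y|$ and $\varrho^{-2}$ for $\varrho>|x-y|$. Thus,
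$$h(y)G(x,y)=\frac1{4\pi^2}\int_{X\setminus\{|z-y|<|x-y|\}}|\mathcal S(y,z)|^2\frac{h(y)}{h(z)}\,\hat dz+o(1)\qquad(x\to y).$$
Since $d(x,y)\sim|x-y|/\rho(y)$, this gives (\ref{Robin}) and completes the proof of Theorem \ref{Robin thm}.

\subsection{Examples}

\paragraph{Line bundles on the round sphere.} Let $\rho=1+|z|^2$, $L=\mathcal O(n)$ with $n\ge-1$, and $h=\rho^{-n}$. Here $\Pi'=0$, so $\mathcal S(\cdot,z)$ is the meromorphic section with the single pole $(z-x)^{-1}$ that is orthogonal to $H^0(X,L)$. For $z=0$, it equals $-1/x$. By rotation invariance,
$$\mathcal S(x,z)=\frac1{z-x}\Big(\frac{1+x\overline z}{1+|z|^2}\Big)^{n+1}.$$
Formula (\ref{Robin}) at $y=0$ gives
$$m=\frac1{4\pi}\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\frac{dx}{x(1+x)^{n+2}}+\log\epsilon\Big]=-\frac1{4\pi}\sum_{l=1}^{n+1}\frac1l.$$
For the spinor bundle ($n=-1$), this is the value $m=0$ found in \cite{KK}.

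\paragraph{One puncture and a bundle with holomorphic sections.} Let the metrics be smooth and $N=r=1$. Put $\mathsf B=\sum_l|s_l(P_1)|_h^2$, where $\{s_l\}$ is an orthonormal basis of $H^0(X,L)$. Then
$$M(\lambda)=-\lambda^{-1}\mathsf B+m(P_1)+O(\lambda).$$
If $\mathsf B\ne0$, then every pseudo-laplacian satisfies ${\det}^{(r)}\tD=-4\pi e^\gamma\mathsf B\det\Delta$. If $\mathsf B=0$ and $\Theta\neq m(P_1)$, then ${\det}^{(r)}\tD=4\pi e^\gamma(\Theta-m(P_1))\det\Delta$, with $m$ given by (\ref{Robin}).

\section{The scalar Robin mass under the Ricci flow in positive genus}
\label{sec Ricci}

In this section, the metrics are smooth and have unit area, $\Delta$ is the scalar Laplacian, and $K$ denotes the Gaussian curvature. Put $K_\infty=4\pi(1-g)$. According to (\ref{Steiner}) and Section 6 of \cite{KK}, along the normalized Ricci flow $\dot\rho/\rho=K-K_\infty$ one has
\begin{equation}
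\label{evolution}
\partial_t\zeta^{(r)}(1|\Delta)=-2\mathcal I,\qquad\mathcal I=\int_X(K-K_\infty)\,m\,dS.
\end{equation}
It is known that in positive genus the metric of constant curvature need not minimize $\zeta^{(r)}(1|\Delta)$ in its conformal class \cite{DS,Oki}. The following statement applies to every conformal class.

\begin{theorem}
If $g\ge1$, then derivative {\rm(\ref{evolution})} is unbounded from above on the set of smooth conformal metrics of unit area on $X$. Consequently, $\zeta^{(r)}(1|\Delta)$ is non-increasing along all Ricci flows on $X$ if and only if $g=0$.
\end{theorem}
\begin{proof}
Let $\Delta_0$, $G_0$, $m_0$, $dS_0$ refer to the conformal metric of constant curvature $K_\infty$ and unit area. The integrals below are taken with respect to $dS_0$. Consider the metric with $dS=f\,dS_0$, where $f=e^u$ and $\int f=1$. Its Green function is $G_0(x,y)-G_0f(x)-G_0f(y)+{\rm const}$. Hence
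$$m=m_0+\frac u{4\pi}-2G_0f+{\rm const},\qquad(K-K_\infty)\,dS=\big(\tfrac12\Delta_0u+K_\infty(1-f)\big)dS_0.$$
Integration by parts gives
$$\mathcal I=\frac1{8\pi}\int|\nabla u|^2-\int fu+(1-g)\Big(8\pi\int fG_0f-\int fu\Big)+O\Big(1+\int|u|\Big).$$

Take a local coordinate $z$ and a cut-off function $\eta\ge0$ equal to one near $z=0$. Put
$$f=\frac18+\frac78\,\frac{c_\epsilon\,\epsilon\,\eta(z)}{(\epsilon^2+|z|^2)^{3/2}},\qquad\ell=\log\frac1\epsilon,$$
where $c_\epsilon$ is fixed by the condition $\int f=1$. It has a positive limit as $\epsilon\to0$. Since $-\log8\le u\le f$, we have $\int|u|=O(1)$.

For $\epsilon<|z|<\epsilon^{1/3}$, the Euclidean length of the gradient of $u$ is $3|z|^{-1}\big(1+O(\epsilon^2|z|^{-2}+\epsilon^{-1}|z|^3)\big)$. The rest of $X$ contributes $O(1)$ to the Dirichlet integral. The second summand of $f$ has mass $7/8$. In the variable $z/\epsilon$, it is dominated by a multiple of a fixed profile with cubic decay, which is integrable against logarithms. Therefore,
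$$\int|\nabla u|^2=12\pi\ell+O(1),\qquad\int fu=\frac78\cdot2\ell+O(1),\qquad\int fG_0f=\Big(\frac78\Big)^2\frac\ell{2\pi}+O(1).$$
It follows that
$$-2\mathcal I=\Big(\frac12+\frac{21}8(g-1)\Big)\ell+O(1),$$
which tends to $+\infty$ as $\epsilon\to0$ if $g\ge1$. The monotonicity for $g=0$ is the result of \cite{KK}.
\end{proof}

\end{document}
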